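# Relativistic Euler and Vlasov equations to all orders in cosmologies with non-linear structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-parameter perturbation theory combines a post-Newtonian expansion on small scales with cosmological perturbations on large scales. Its conservation equations have been checked against the Einstein constraints only at the first few orders, and its solutions have not been shown to approximate exact ones. We construct the expansion to every order in the post-Newtonian parameter, treating the long-wavelength fields exactly. The universe contains cold matter with locally periodic small-scale structure, irrotational radiation and a cosmological constant. We prove that every order can be solved, that the constraints are preserved, and that the series is asymptotic to a family of exact solutions of Einstein's equations. The error bounds require neither small density contrasts nor any relation between the two parameters. For dust they hold while the Newtonian flow remains smooth. For collisionless matter they hold on any finite interval on which the large-scale solution is regular, including after streams have crossed.

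## I. Introduction

Galaxy surveys are approaching the size of the horizon, while the objects they count lie in strongly non-linear structures. Cosmological perturbation theory handles the large scales, but assumes that density contrasts are small. Post-Newtonian theory allows large contrasts, but only in regions much smaller than the horizon.

The two-parameter theory of Ref. [1] performs both expansions together, with parameters $\epsilon$ for the long modes and $\eta$ for the short ones. Gallagher and Clifton [2] derived its Euler equations for a single stream of matter. They showed by direct calculation that the constraints are preserved through order $\eta^5$ in their counting, with $\epsilon\sim\eta^2$. Approximate solutions were later found using a further expansion in the density contrast [3]. These calculations do not show that the hierarchy can be continued, or that an exact solution lies close to its sum. Green and Wald [4] explicitly left the latter question aside in their related scheme.

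The rigorous results known to us cover other regimes. Rendall [5] established the Newtonian limit for isolated collisionless systems. Oliynyk [6] obtained cosmological post-Newtonian expansions to any order, but for a single periodic cell that is small compared with the horizon, and so without long modes [4]. Oliynyk [7] and Liu and Oliynyk [8] reached horizon scales, at leading order and for localised fluid fluctuations on a Robertson–Walker background. Limits from collisionless matter to dust, without small-scale structure, are considered in Ref. [9].

In this paper we prove error bounds at all orders for non-linear structure that fills space, on an inhomogeneous relativistic background, and for both single-stream and multi-stream matter. To our knowledge this is the first justification of the two-parameter expansion at any order that includes its long modes.

Several of the methods are borrowed. Two-scale expansions in relativity go back to Choquet-Bruhat [10], and correcting a very accurate approximate solution is standard in geometric optics [11]. Differentiating along the dust flow comes from Ref. [12], and measuring density differences in a negative Sobolev norm from Ref. [13]. The main step here is to combine the last two ideas into estimates that are uniform as $\eta\to0$.

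Section II sets up the expansion. Section III derives the hierarchy and states the error bounds, with the principal results in boxes. Section IV concludes, and the longer derivations are in the appendices. Greek indices run over space-time, Latin indices over space, and $G=c=1$. The symbol $\partial$ denotes any space-time derivative, and constants $C$ never depend on $\eta$.

## II. Two-parameter perturbation theory

We work on $[0,T]\times\mathbb T^3$, with spatial coordinates of period $2\pi$. The physical size of the torus is arbitrary. A particle of cold matter has coordinate velocity $v^\mu=(1,\eta w^i)$, four-velocity $u^\mu=v^\mu/\sqrt{-g_{\alpha\beta}v^\alpha v^\beta}$, and geodesic acceleration

$$\frac{dv^i}{dt}=A^i\equiv-\big(\Gamma^i_{\mu\nu}-v^i\Gamma^0_{\mu\nu}\big)v^\mu v^\nu .\tag{1}$$

If $f\,d^3x\,d^3w$ is the rest mass in an element of phase space, then

$$\partial_tf+\eta w^i\partial_if+\partial_{w^i}\big(\eta^{-1}A^if\big)=0,\qquad T_{\rm c}^{\mu\nu}=\frac1{\sqrt{-g}}\int u^\mu v^\nu f\,d^3w .\tag{2}$$

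The moments $D=\int f\,d^3w$ and $J^i=\eta\int w^if\,d^3w$ obey $\partial_tD+\partial_iJ^i=0$.

We consider two cases. *Collisionless matter* has smooth $f$ with compact support in $w$. *Dust* has $f=D\,\delta^3(w-W)$, for which Eq. (2) becomes the exact Euler equations

$$\partial_tD+\eta\,\partial_i(DW^i)=0,\qquad \partial_tW^i+\eta W^j\partial_jW^i=\eta^{-1}A^i .\tag{3}$$

We write $\Psi$ for $f$ in the first case and for $(D,W)$ in the second.

Radiation, which may be omitted, is a separate irrotational fluid with potential $\theta$. With $X=-\nabla^\mu\theta\nabla_\mu\theta>0$,

$$T^{\rm r}_{\mu\nu}=4X\,\partial_\mu\theta\,\partial_\nu\theta+X^2g_{\mu\nu},\qquad \big(g^{\mu\nu}-2X^{-1}\nabla^\mu\theta\nabla^\nu\theta\big)\nabla_\mu\nabla_\nu\theta=0 .\tag{4}$$

Let $\mathcal E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-8\pi T_{\mu\nu}$. Define the gauge vector $H^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})$, where bars refer to the background specified below. The reduced Einstein equations are

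$$\mathcal E_{\mu\nu}=\nabla_{(\mu}H_{\nu)}-\tfrac12g_{\mu\nu}\nabla_\alpha H^\alpha .\tag{5}$$

By Eqs. (4) and (5), each component of $\Phi=(g_{\mu\nu},\theta)$ satisfies a wave equation

$$L\Phi\equiv\big(\partial_t^2-2p^i\partial_t\partial_i-q^{ij}\partial_i\partial_j\big)\Phi=B+S,\qquad S=\int\sigma(g,v)f\,d^3w .\tag{6}$$

Here $p$, $q$ and $B$ are smooth functions of $(t,x,\Phi,\partial\Phi)$. For the metric components,

$$p^i=-\frac{g^{0i}}{g^{00}},\qquad q^{ij}=-\frac{g^{ij}}{g^{00}},\qquad \sigma_{\mu\nu}=-\frac{16\pi\,(u_\mu u_\nu+\frac12g_{\mu\nu})}{g^{00}u^0\sqrt{-g}} .\tag{7}$$

For $\theta$ we have $\sigma=0$, while $p$ and $q$ are formed in the same way from the tensor in Eq. (4).

We will use three standard properties of this reduction. First, the matter equations and the Bianchi identity give

$$\nabla^\alpha\nabla_\alpha H_\nu+R_\nu{}^\mu H_\mu=0 .\tag{8}$$

Second, $\mathcal E^{0\nu}$ contains no second time derivatives, and on a slice where $H=0$ Eq. (5) gives

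$$\mathcal E^{0\nu}=\tfrac12g^{00}\partial_tH^\nu .\tag{9}$$

Third, $H=0$ can be solved algebraically for $\partial_tg_{0\mu}$. These derivatives enter $H_0$ and $H_i$ only as $\frac12g^{00}\partial_tg_{00}$ and $g^{00}\partial_tg_{0i}$, respectively.

Our assumptions are as follows.

**(i)** The background $\bar\Phi$ is any smooth solution with dust of positive density, radiation and $\Lambda$. The coordinates are comoving, with $\bar u=\partial_t$ and spacelike slices. The speed of the dust relative to the radiation is below $1/\sqrt3$.

**(ii)** The number $1/\eta$ is an integer, and small-scale structure depends periodically on $y=x/\eta\in\mathbb T^3$. It may also depend on $x$. We write $\hat Q=\langle Q\rangle$ for the average over $y$, and $\tilde Q=Q-\hat Q$.

**(iii)** The initial profile $f^{\rm in}(x,y,w)\ge0$ is smooth with compact support in $w$, or is dust with smooth $D^{\rm in}$ and $W^{\rm in}$. It satisfies $D^{\rm in}>0$, $\langle D^{\rm in}\rangle=\bar D$ and $\langle\int wf^{\rm in}d^3w\rangle=0$.

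The long-wavelength scalar, vector and tensor modes are all contained in $\bar\Phi$, so we need not expand in $\epsilon$ until Section III E.

Condition (i) gives $\bar g_{00}=-1$, $\bar\Gamma^\mu_{00}=0$ and $\partial_t\bar D=0$. It also makes $\bar q^{ij}$ positive definite, because $\partial_t$ lies inside both the light cone and the sound cone. We define

$$h_{ij}=\bar g_{ij}+\bar u_i\bar u_j,\qquad K^i{}_j=\bar\Gamma^i_{0j}=\tfrac12h^{ik}\big(\partial_th_{kj}+\partial_j\bar u_k-\partial_k\bar u_j\big),\qquad \Delta=h^{ij}\partial_{y^i}\partial_{y^j},\tag{10}$$

where $h^{ij}=\bar g^{ij}$ is the inverse of $h_{ij}$, and $\sqrt h=\sqrt{-\bar g}$.

We now replace $\partial_i$ by $\partial_{x^i}+\eta^{-1}\partial_{y^i}$ and seek formal series

$$\Phi=\bar\Phi+\sum_{n\ge2}\eta^n\Phi_n(t,x,y),\qquad \Psi=\sum_{n\ge0}\eta^n\Psi_n .\tag{11}$$

The initial matter distribution is

$$f\big|_{t=0}=(1+\alpha)\,f^{\rm in}(x,y,w-\beta),\qquad \alpha=\sum_{n\ge2}\eta^n\alpha_n(x),\quad \beta=\sum_{n\ge1}\eta^n\beta_n(x).\tag{12}$$

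The constraints will determine $\alpha$ and $\beta$. Constant adjustments of a similar kind appear in Ref. [6].

## III. Conservation equations

### A. The Newtonian equations

At order $\eta^0$, subtracting the background from Eq. (6) leaves

$$\Delta\theta_2=0,\qquad \Delta g_{2\,\mu\nu}=-\frac{16\pi}{\sqrt h}\big(\bar u_\mu\bar u_\nu+\tfrac12\bar g_{\mu\nu}\big)(D_0-\bar D).$$

Hence $\tilde\theta_2=0$ and

$$\tilde g_{2\,\mu\nu}=-2U_0\,(\bar g_{\mu\nu}+2\bar u_\mu\bar u_\nu),\qquad \Delta U_0=\frac{4\pi}{\sqrt h}(D_0-\bar D),\qquad \langle U_0\rangle=0 .\tag{13}$$

It follows that $\Gamma^i_{00}=\eta\,h^{ij}\partial_{y^j}U_0+O(\eta^2)$. The leading part of Eq. (2) is therefore

$$\boxed{\partial_tf_0+w^i\partial_{y^i}f_0-\partial_{w^i}\Big[\big(h^{ij}\partial_{y^j}U_0+2K^i{}_jw^j\big)f_0\Big]=0 ,}\tag{14}$$

and that of Eq. (3) is

$$\boxed{\partial_tD_0+\partial_{y^i}(D_0W_0^i)=0,\qquad \partial_tW_0^i+W_0^j\partial_{y^j}W_0^i+2K^i{}_jW_0^j=-h^{ij}\partial_{y^j}U_0 .}\tag{15}$$

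At each $x$, these equations describe Newtonian gravity in a cell that expands, shears and rotates with the background. This is the anisotropic separate-universe picture, developed perturbatively in Ref. [14].

Appendix C shows that Eqs. (13) and (14) have a smooth solution on all of $[0,T]$ for every collisionless profile. For dust we assume that Eqs. (13) and (15) have a smooth solution on $[0,T]$, so that there is no shell crossing.

Averaging over $y$ gives $\partial_t\hat D_0=0$, so $\hat D_0=\bar D$ and Eq. (13) remains solvable. Integration by parts gives $\langle D_0\partial_yU_0\rangle=0$. The mean flux $\hat J_1=\langle\int wf_0\,d^3w\rangle$ therefore obeys $\partial_t\hat J_1=-2K\hat J_1$, and vanishes by (iii). Mass conservation then gives $\hat D_1=0$.

Every other term of order $\eta$ in Eq. (6), in $H$ or in $\mathcal E$ is a $y$-derivative multiplied by a function of $(t,x)$. The averages of Eq. (6), $H=0$ and $\mathcal E=0$ thus hold through order $\eta$.

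### B. The equations at higher orders

For $n\ge1$, the unknowns at *stage $n$* are

$$\Psi_n,\qquad\tilde\Phi_{n+2},\qquad\hat\Phi_{n+1},\qquad\hat D_{n+1}.$$

An ellipsis will denote terms fixed at earlier stages, which are obtained by Taylor expanding Eqs. (1)–(7).

The counting is as follows. The fluctuation $\tilde\Phi_m$ first enters $\Phi$, $\partial\Phi$ and $\partial\partial\Phi$ at orders $\eta^m$, $\eta^{m-1}$ and $\eta^{m-2}$. The average $\hat\Phi_m$ first enters all three at order $\eta^m$. Since $\tilde\theta_2=0$, the coefficients $p$ and $q$ differ from their background values by $O(\eta^2)$.

The fluctuating part of Eq. (6) at order $\eta^n$ contains new unknowns only through $\Delta\tilde\Phi_{n+2}$ and $\tilde D_n$. Inverting $\Delta$ on functions of zero mean gives

$$\tilde g_{n+2}=-2U_n(\bar g+2\bar u\bar u)+\dots,\qquad\tilde\theta_{n+2}=\dots,\qquad\Delta U_n=\frac{4\pi}{\sqrt h}\tilde D_n .\tag{16}$$

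In $\eta^{-1}A^i$ at order $\eta^n$, the new fields occur only through $\Gamma^i_{00}$, as every other term carries a factor of $v^j=\eta w^j$. They contribute $-\mathcal F_n^i$, where

$$\mathcal F_n^i=h^{ij}\partial_{y^j}U_n+\bar g^{i\nu}\big(\partial_t\hat g_{n+1\,\nu0}-\tfrac12\partial_\nu\hat g_{n+1\,00}\big).$$

The Euler equations at order $\eta^n$ are therefore

$$\boxed{\begin{aligned}&\partial_tD_n+\partial_{y^i}\big(D_nW_0^i+D_0W_n^i\big)=\dots,\\&\partial_tW_n^i+W_0^j\partial_{y^j}W_n^i+W_n^j\partial_{y^j}W_0^i+2K^i{}_jW_n^j=-\mathcal F^i_n+\dots,\end{aligned}}\tag{17}$$

and the Vlasov equation is

$$\boxed{\partial_tf_n+w^i\partial_{y^i}f_n-\partial_{w^i}\Big[\big(h^{ij}\partial_{y^j}U_0+2K^i{}_jw^j\big)f_n\Big]=\mathcal F_n^i\,\partial_{w^i}f_0+\dots}\tag{18}$$

To close the system we average Eq. (6) and mass conservation at order $\eta^{n+1}$. At this order $\tilde\Phi_{n+2}$ and $\tilde\Phi_{n+3}$ appear linearly, under $y$-derivatives, with coefficients independent of $y$. They drop out of the average, leaving

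$$\boxed{\bar L\hat\Phi_{n+1}=\ell\,\hat\Phi_{n+1}+\bar\sigma\hat D_{n+1}+\overline{\partial_{v^i}\sigma}\,\hat J^i_{n+1}+\dots,\qquad\partial_t\hat D_{n+1}+\partial_{x^i}\hat J^i_{n+1}=0 .}\tag{19}$$

Here $\hat J_{n+1}$ is the coefficient of $\eta^n$ in $\langle\int wf\,d^3w\rangle$. The operator $\ell$ is linear and of first order. Its coefficients depend only on the background, since $\langle\partial_y^2g_2\rangle=0$ and $\hat D_0=\bar D$. The second equation ensures that the $D_{n+1}$ found at the next stage has the average used here.

Equations (16)–(19) are linear, and we now show that they can be solved for any smooth initial data. Write

$$\hat D_{n+1}=\hat D_{n+1}\big|_{t=0}+\partial_{x^i}\xi^i,\qquad \xi=-\int_0^t\hat J_{n+1}\,dt'.$$

Apply the estimate of Appendix A, with $b=\partial_t$ and $F=\bar\sigma\xi$, to Eq. (19) and its $x$-derivatives. Gronwall's inequality gives

$$\|\partial\hat\Phi_{n+1}\|_{H^k}\le C+C\int_0^t\|\hat J_{n+1}\|_{H^k}\,dt'.$$

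Let $N_k$ be $\|f_n\|_{H^k}$ for collisionless matter and $\|(D_n,W_n,\partial_yW_n)\|_{H^k}$ for dust, with Sobolev norms taken in all variables except $t$. It controls $\hat J_{n+1}$, $\partial_yU_n$ and $\partial_y^2U_n$ in $H^k$.

Given a trial $\Psi_n$, compute $\mathcal F_n$ from Eqs. (16) and (19). Then solve the transport equations (17) or (18) for a new $\Psi_n$. The difference between two trials obeys $N_k^{\rm new}\le C\int_0^tN_k^{\rm old}dt'$. The iteration therefore converges on all of $[0,T]$, for every $k$, to a unique smooth solution. In the collisionless case the sources, and hence $f_n$, are supported within the support of $f_0$.

### C. Conservation of the constraints

We first arrange that, to all orders,

$$\langle H^\mu\rangle=0,\qquad\langle\mathcal E^{0\nu}\rangle=0\qquad\text{at }t=0 .\tag{20}$$

By the counting that led to Eq. (19), the only new quantities in these conditions at order $\eta^{n+1}$ are $\hat\Phi_{n+1}$, $\hat D_{n+1}$ and $\hat J_{n+1}$. Set $\hat\Phi_{n+1}$, $\partial_t\hat\theta_{n+1}$ and $\partial_t\hat g_{n+1\,ij}$ to zero initially. The first condition then fixes $\partial_t\hat g_{n+1\,0\mu}$.

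The matter unknowns enter the second condition as

$$-\frac{8\pi}{\sqrt h}\Big(\hat D_{n+1}\delta^\nu_0+\hat J^j_{n+1}\,\overline{\partial_{v^j}u^\nu}\Big),\qquad\overline{\partial_{v^j}u^i}=\delta^i_j .$$

Equation (12) gives $\hat D_{n+1}=\bar D\alpha_{n+1}$ and $\hat J_{n+1}=\bar D\beta_n+\dots$ at $t=0$. As $\bar D>0$, the spatial components fix $\beta_n$, and the time component then fixes $\alpha_{n+1}$. This supplies the data for every stage.

We now show that Eq. (20) implies all the remaining constraints. Equation (8) holds as an identity of formal series. Suppose that $H\ne0$, and let $\eta^mH_m$ be its first non-zero term.

The orders $\eta^{m-2}$ and $\eta^{m-1}$ of Eq. (8) give in turn $\Delta H_m=0$ and $\Delta H_{m+1}=0$. Both coefficients are therefore independent of $y$. At order $\eta^m$, the only $y$-dependent terms are $\Delta H_{m+2}$ and terms linear in $\partial_y^2g_2$ that multiply $H_m$. These average to zero, so $H_m$ satisfies Eq. (8) on the background.

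Equation (20) gives $H_m=0$ initially. The average of Eq. (5) at order $\eta^m$ then reduces to the background form of Eq. (9), so $\partial_tH_m=0$ initially as well. Uniqueness for wave equations forces $H_m=0$, a contradiction. Hence

$$\boxed{H^\mu=0\quad\text{and}\quad G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}\quad\text{at every order in }\eta,\text{ on all of }[0,T].}\tag{21}$$

Only the cell averages of the constraints have to be imposed. Their small-scale parts hold automatically.

### D. Exact solutions and error bounds

Let $|Q|_k$ be the supremum over $[0,T]\times\mathbb T^3$ (and $w$) of $Q$ and its derivatives up to order $k$, taken with $\partial_t$, $\eta\partial_i$ and $\partial_w$. Coefficients are evaluated at $y=x/\eta$. The following result is proved in Appendix B.

**Theorem.** *Assume (i)–(iii). For dust, assume also that Eqs. (13) and (15) have a smooth solution on $[0,T]$. For every $k\ge4$ there is an $\eta_k>0$ such that, for $\eta<\eta_k$, the full Einstein and matter equations have a $C^k$ solution on $[0,T]\times\mathbb T^3$, with $f\ge0$, that satisfies*

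$$\boxed{\Big|\Phi-\bar\Phi-\sum_{n=2}^{N+2}\eta^n\Phi_n\Big|_k\le C_{k,N}\,\eta^{N+3},\qquad\Big|\Psi-\sum_{n=0}^N\eta^n\Psi_n\Big|_k\le C_{k,N}\,\eta^{N+1}}\tag{22}$$

*for every $N\ge0$. If the background and profile depend smoothly on a parameter in a compact interval, on which the hypotheses hold throughout, then $\eta_k$ and $C_{k,N}$ can be chosen independently of it.*

In particular $g-\bar g=O(\eta^2)$ throughout the interval, although the density and curvature may differ from their background values at order unity.

### E. Expansion in both parameters

Let the background depend smoothly on $\epsilon$, and be Robertson–Walker at $\epsilon=0$. Each stage above depends smoothly on $\epsilon$. Taylor's theorem and Eq. (22) then give

$$\boxed{\Big|\Psi-\sum_{m=0}^M\sum_{n=0}^N\frac{\epsilon^m\eta^n}{m!}\,\partial_\epsilon^m\Psi_n\big|_{\epsilon=0}\Big|_k\le C\big(|\epsilon|^{M+1}+\eta^{N+1}\big),}\tag{23}$$

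and similarly for $\Phi$. No relation between $\epsilon$ and $\eta$ is needed.

For example, put $h_{ij}=a^2(\delta_{ij}+\epsilon\gamma_{ij})$ and $\bar u_i=\epsilon\varpi_i$. To first order in $\epsilon$, and with dots denoting $\partial_t$, the Euler equation (15) becomes

$$\dot W_0^i+W_0^j\partial_{y^j}W_0^i+2\frac{\dot a}aW_0^i+\frac{\partial_{y^i}U_0}{a^2}=\epsilon\Big[\frac{\gamma_{ij}\partial_{y^j}U_0}{a^2}-\dot\gamma_{ij}W_0^j-\frac{\partial_j\varpi_i-\partial_i\varpi_j}{a^2}W_0^j\Big].\tag{24}$$

The right-hand side couples long scalar, vector and tensor modes to the non-linear flow.

The uniformity in Eq. (23) relies on comoving coordinates. In the longitudinal gauge of Ref. [2], positions are displaced by some $\epsilon\zeta$, which shifts $y$ by $(\epsilon/\eta)\zeta$. In the notation of that paper, with primes for conformal time, the first Taylor terms of this shift are

$$\delta\rho_{\rm M}=-\epsilon\,\zeta\cdot\nabla\delta\rho_{\rm S},\qquad{\rm v_P}=-\epsilon\,\zeta\cdot\nabla{\rm v_N},\qquad{\rm v_C}=\epsilon\zeta'.$$

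Applying $-\epsilon\,\zeta\cdot\nabla$ to the Newtonian continuity equation, with $\zeta$ constant across a cell, gives

$$\delta\rho_{\rm M}'+3\mathcal H\delta\rho_{\rm M}=-{\rm v_C}\cdot\nabla\delta\rho_{\rm S}-\nabla\cdot\big[\delta\rho_{\rm M}{\rm v_N}+(\bar\rho+\delta\rho_{\rm S}){\rm v_P}\big].\tag{25}$$

This is the mixed-order continuity equation of Ref. [2] for vanishing pressure. Truncating the shift in this way is accurate only when $\epsilon\ll\eta$. Equation (22) retains the whole shift, as infrared resummation does in Newtonian theory [15].

## IV. Conclusions

We have constructed the conservation equations of a two-parameter cosmological expansion at every order, and shown that they are solvable and preserve the constraints. Every truncation approximates an exact space-time, with an error of the size of the first omitted order. This extends the finite-order consistency check of Ref. [2] to an existence theorem that includes multi-stream matter. Relative to Ref. [6] it adds horizon-scale fields of finite amplitude. Relative to Refs. [7, 8] it adds space-filling structure, inhomogeneous backgrounds and all higher orders.

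The result has limits. The series is asymptotic, and we do not claim that it converges. The constants depend on $T$ and on the profile, and have not been evaluated for the real Universe. Unlike Ref. [8], we do not treat infinite time intervals. The structure is smooth and locally periodic, with a contrast that stays bounded as $\eta\to0$. Our gauge and our model of radiation also differ from those of Ref. [2], so we have not verified its higher-order equations term by term.

The estimates in Appendix B use only uniform bounds on the approximate solution, and not its periodicity in $y$. The main remaining task for statistically homogeneous structure is therefore to construct the formal series in that setting.

## Appendix A: An estimate for the wave equation

Let $L$ be as in Eq. (6), with $q$ uniformly positive definite, and let $b=\partial_t+b^i\partial_i$ with $b^i$ sufficiently small. Suppose that $p$, $q$, $b^i$ and their first derivatives are bounded. Write $\|\cdot\|$ for the $L^2$ norm on a slice. We show that if $L\phi=\partial_iF^i+Y$, then

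$$\|\partial\phi(t)\|\le C\Big(\|\partial\phi(0)\|+\|F(0)\|+\int_0^t\big(\|Y\|+\|bF\|\big)dt'\Big).\tag{A1}$$

Only the derivative of $F$ along $b$ appears on the right.

Multiplying the equation by $b\phi$ and integrating by parts gives

$$\frac d{dt}\int e=\int(b\phi)(\partial_iF^i+Y)+O(\|\partial\phi\|^2),$$

where

$$e=\tfrac12(\partial_t\phi)^2+\tfrac12q^{ij}\partial_i\phi\,\partial_j\phi+b^j\partial_j\phi\,(\partial_t\phi-p^i\partial_i\phi).$$

For small $b^i$, this density is equivalent to $|\partial\phi|^2$. Integrating by parts first in $x^i$ and then along $b$,

$$\int(b\phi)\,\partial_iF^i=-\frac d{dt}\int F^i\partial_i\phi+\int(bF^i)\,\partial_i\phi+O(\|F\|\,\|\partial\phi\|).$$

For a large constant $\kappa$, the quantity $I=\int(e+F^i\partial_i\phi+\kappa|F|^2)$ is equivalent to $\|\partial\phi\|^2+\|F\|^2$. It obeys $\dot I\le CI+C\sqrt I\,(\|Y\|+\|bF\|)$, and Gronwall's inequality gives Eq. (A1).

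## Appendix B: Derivation of the error bounds

We write $O(\eta^\infty)$ for a quantity that is $O(\eta^N)$ for every $N$.

### 1. Approximate solution and initial data

By Borel's lemma, the series (11) and those for $\alpha$ and $\beta$ are Taylor series of smooth functions of $\eta$ and the other variables. Compact support in $w$ can be retained. Setting $y=x/\eta$ gives fields $(\Phi_*,\Psi_*)$. By Section III, they satisfy the reduced equations, $H=0$ and $\mathcal E=0$ up to errors that are $O(\eta^\infty)$ with all derivatives.

Take the Cauchy data of $\Phi_*$, together with Eq. (12). Change $\partial_tg_{0\mu}$ by $O(\eta^\infty)$ so that $H=0$ exactly at $t=0$.

At each point, the map $(\alpha,\eta\beta)\mapsto T_{\rm c}^{0\nu}$ has Jacobian $D^{\rm in}/\sqrt h$ times a unit triangular matrix, up to $O(\eta)$. It is uniformly invertible by (iii). An $O(\eta^\infty)$ change of $\alpha$ and $\beta$ therefore makes $\mathcal E^{0\nu}=0$ exactly, and keeps $f\ge0$.

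All fields below take these data. We add $O(\eta^\infty)$ terms to $(\Phi_*,\Psi_*)$ so that they do too. Let $r=O(\eta^\infty)$ bound the $L^2$ norms of their residuals in the reduced equations.

### 2. The iteration

Let $Z$ stand for $Z_i=\eta\partial_i$ and, for collisionless matter, also for $\partial_w$. The quantities $\Phi_*$, $\partial\Phi_*$, $\partial\partial\Phi_*$ and $\Psi_*$ are uniformly bounded, together with all their $Z$-derivatives.

Fix an even integer $s\ge k+4$. Call a set of fields *close* if

$$\Phi-\Phi_*,\qquad\partial(\Phi-\Phi_*),\qquad\partial_i\partial(\Phi-\Phi_*),\qquad\Psi-\Psi_*$$

and their $Z$-derivatives up to order $s/2+1$ are bounded pointwise by $\eta$.

Take a smooth close $\Phi$ with $|\partial_t^2\Phi|\le C_0$. Let $\Psi$ solve Eq. (2) or (3) in its metric, and let $\Phi^+$ solve the linear equation

$$L[\Phi]\,\Phi^+=B[\Phi]+S[\Phi,\Psi].\tag{B1}$$

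While $\Phi^+$ and $\Psi$ are close, Eq. (B1) bounds $\partial_t^2\Phi^+$ independently of $C_0$. We choose $C_0$ larger than both this bound and $\sup|\partial_t^2\Phi_*|$.

Closeness and $\bar\Gamma^\mu_{00}=0$ give $|\eta^{-1}A|\le C(1+|w|)$, so the support of $f$ stays in a fixed ball. The vector fields that transport the matter have bounded divergences, $Z_iW^i$ or $\partial A^i/\partial v^i$. The usual $L^2$ transport estimate is therefore uniform in $\eta$. So is Eq. (A1), with the choice

$$b=\partial_t+\eta W^i\partial_i\quad\text{(dust)},\qquad b=\partial_t\quad\text{(collisionless)}.$$

### 3. Estimate for differences

Consider two close triples $(\Phi,\Psi,\Phi^+)$, labelled 1 and 2, and let $\delta$ denote their difference. The second may be $(\Phi_*,\Psi_*,\Phi_*)$. If it is not, $r$ is replaced by zero in what follows.

Let $d$, $d^+$ and $m$ be the suprema over $[0,t]$ of $\|\partial\delta\Phi\|$, $\|\partial\delta\Phi^+\|$, and $\eta\|\delta W\|$ or $\eta\|\delta f\|$, respectively. As the data agree, $\|\delta\Phi\|\le Cd$.

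*Dust.* With $v=\eta W$ and $b=b_1$, we have $b\,\delta v=\delta A-\delta v^j\partial_jv_2$ up to the residual. Since $\partial v_2$ is bounded,

$$m\le Cr+C\int_0^td\,dt'.\tag{B2}$$

Up to the residual, the density difference obeys

$$\partial_t\delta D+\partial_i(v_1^i\,\delta D)=-\partial_i(D_2\,\delta v^i).$$

Estimating it directly would cost a derivative of $\delta v$ and a factor $\partial D_2\sim1/\eta$. Instead, define $\xi$ by

$$b\,\xi^i+\xi^i\partial_jv_1^j-\xi^j\partial_jv_1^i=-D_2\,\delta v^i,\qquad\xi(0)=0 .$$

Taking the divergence shows that $\partial_i\xi^i$ obeys the same equation as $\delta D$. Hence

$$\delta D=\partial_i\xi^i+\chi,\qquad\|\chi\|\le Cr,\qquad\|\xi\|+\|b\xi\|\le Cm .\tag{B3}$$

Put $\sigma_1=\sigma(g_1,v_1)$, so that $\delta S=\sigma_1\delta D+D_2\,\delta\sigma$.

*Collisionless matter.* The difference $\delta f$ obeys Eq. (2) in metric 1, with source $-\partial_{w^i}(\eta^{-1}\delta A^if_2)$ and the residual. This source has norm at most $Cd/\eta$, which gives Eq. (B2) again. Equation (B3) holds with $\xi=-\int_0^t\delta J\,dt'$. Here we put $\sigma_1=\sigma(g_1,0)$, and use $\sigma(g_1,\eta w)-\sigma_1=O(\eta)$.

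In both cases $\sigma_1$ has bounded first derivatives, and we obtain

$$\delta S=\partial_i(\sigma_1\xi^i)+Y,\qquad\|Y\|+\|b(\sigma_1\xi)\|\le C(d+m+r).$$

The remaining sources in the equation for $\delta\Phi^+$ are $\delta B$, $(L[\Phi_2]-L[\Phi_1])\Phi_2^+$ and the residual. Their norms are at most $C(d+r)$, because $\partial_i\partial\Phi_2^+$ is bounded. Equations (A1) and (B2) now give

$$d^++m\le C_1r+C_1\int_0^td\,dt'.\tag{B4}$$

### 4. Estimate for higher derivatives

Let $\|Q\|_s=\sum_{|\gamma|\le s}\|Z^\gamma Q\|$. Summing over components, define

$$E=\|\partial_i\partial\Phi\|_s,\qquad E^+=\|\partial_i\partial\Phi^+\|_s,\qquad M=\|D\|_s+\|ZW\|_s\ \text{ or }\ \|f\|_{s+1}.$$

Call a term *of weight $j$* if it is a smooth, uniformly bounded function of $(t,x,\Phi,\partial\Phi,v,w)$ multiplied by factors $Z^\gamma Q$ with $\sum|\gamma|\le j$. Here $Q$ is one of $\partial_i\partial\Phi$ and $\partial_i\partial\Phi^+$, or one of $D,ZW$ for dust, or one of $f,Zf$ for collisionless matter. Terms containing $f$ may be integrated over $w$.

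Applying $Z$ raises the weight by at most one. In a term of weight $s$, at most one factor has $|\gamma|>s/2$, and closeness bounds all the others pointwise. Its norm is therefore at most $C(1+E+E^++M)$.

The total derivatives $\partial_lB$, $\partial_lp$, $\partial_lq$ and $\partial_lA$ have weight zero, as does $S$. So does $bS$, because the matter equations give

$$bS=D\big(-\sigma Z_iW^i+\partial_g\sigma\cdot bg+\partial_v\sigma\cdot A\big)$$

for dust, and

$$bS=\int\big[-\sigma w^iZ_if+(\partial_g\sigma\cdot\partial_tg+\partial_v\sigma\cdot A)f\big]d^3w$$

for collisionless matter.

*Fields.* Apply $Z^\gamma\partial_l$ to Eq. (B1), with $|\gamma|\le s$:

$$L(Z^\gamma\partial_l\Phi^+)=\partial_l(Z^\gamma S)+Z^\gamma\partial_lB+[L,Z^\gamma\partial_l]\Phi^+ .$$

Each term of the commutator has the form $(Z^\mu\partial_jq)(Z^\nu\partial_i\partial\Phi^+)$ with $|\mu|+|\nu|\le s$, or the same form with $p$. It thus has weight $s$.

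For dust, $[b,Z^\gamma]$ is a sum of operators $(Z^\mu ZW)Z^\nu$ with $|\mu|+|\nu|\le s$. For collisionless matter it vanishes. Hence $b\,Z^\gamma S$ also has weight $s$. We can therefore apply Eq. (A1) with $F^i=\delta^i_l\,Z^\gamma S$.

*Dust.* The equations

$$bD=-D\,Z_iW^i,\qquad b(Z_lW^i)=-(Z_lW^j)(Z_jW^i)+\partial_lA^i$$

have right-hand sides of weight zero. By the same commutator formula, $b\,Z^\gamma D$ and $b\,Z^\gamma ZW$ have weight $s$.

*Collisionless matter.* Write Eq. (2) as $\mathcal Tf=-f\,\partial A^i/\partial v^i$, where $\mathcal T=\partial_t+w^iZ_i+\eta^{-1}A^i\partial_{w^i}$. One $Z$ acting on $\eta^{-1}A$ produces $\partial_lA$ or $\partial A/\partial v$, both of weight zero. Hence $\mathcal TZ^\gamma f$ has weight $s$ for $|\gamma|\le s+1$.

The initial norms are uniformly bounded. Combining Eq. (A1), the transport estimate and Gronwall's inequality gives

$$E^++M\le C_2+C_2\int_0^tE\,dt',\tag{B5}$$

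where we take $C_2$ large enough also to bound $E$ for $\Phi_*$.

### 5. Convergence

Consider smooth close $\Phi$ on $[0,T]$ that satisfy

$$|\partial_t^2\Phi|\le C_0,\qquad d\le C_1re^{C_1t},\qquad E\le C_2e^{C_2t},\tag{B6}$$

with $d$ measured from $\Phi_*$. The field $\Phi_*$ is one of them. For as long as $(\Phi^+,\Psi)$ exists and is close, Eqs. (B4) and (B5) show that $\Phi^+$ also satisfies Eq. (B6), that $M\le C$, and that $m\le Cr$.

The differences from $(\Phi_*,\Psi_*)$ are then $O(\eta^\infty)$ in $L^2$, or in $H^{-1}$ for $\delta D$ by Eq. (B3). They are also $O(\eta^{-s-1})$ in the ordinary Sobolev norms corresponding to $E^+$ and $M$. By interpolation they are $O(\eta^\infty)$ in every intermediate norm. Sobolev embedding, in three or six dimensions, shows that all the quantities in the definition of closeness are $O(\eta^\infty)$ in $C^{s-3}$ on each slice.

Since $s-3\ge s/2+1$, closeness is strictly improved for small $\eta$. Equations (B1) and (2) are linear in $\Phi^+$ and $f$, and a dust flow in a smooth metric continues while $\partial_iW$ is bounded. By continuity in $t$, the pair $(\Phi^+,\Psi)$ exists and is close on all of $[0,T]$.

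We can therefore iterate $\Phi\mapsto\Phi^+$, starting from $\Phi_*$. By Eq. (B4) with $r=0$, the $j$-th successive difference is at most $C(C_1T)^j/j!$. Interpolating once more, the iterates converge to a solution of the reduced equations that differs from $(\Phi_*,\Psi_*)$ by $O(\eta^\infty)$ in the same spatial norms. The equations convert time derivatives into spatial ones, so this also holds in $C^k$ on space-time. Equation (22) follows.

Finally, our data and Eq. (9) give $H=\partial_tH=0$ at $t=0$. Equation (8) then gives $H=0$ everywhere, so the full Einstein equations hold. Transport preserves $f\ge0$. Every constant depends on finitely many bounds that are uniform over a compact smooth family of backgrounds and profiles. This completes the proof. ∎

## Appendix C: Global solution of the Newtonian Vlasov equation

We adapt the argument of Pfaffelmoser and Schaeffer [16] to Eqs. (13) and (14). The case of isotropic expansion is due to Rein and Rendall [17]. We fix $x$ and drop the subscript 0. All constants are uniform in $x$ and $t\le T$.

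Local existence follows from the usual iteration along characteristics [18], which here are

$$\dot y=w,\qquad\dot w=-h^{-1}\partial_yU-2Kw .$$

Mass is conserved, and $f$ is bounded because $\dot f=2({\rm tr}K)f$ along them.

As in Ref. [18], it suffices to bound the velocities in the support of $f$. The density is then bounded, and $\|\partial_y^2U\|_\infty\le C\log(2+\|\partial_yD\|_\infty)$ allows Gronwall's inequality to control the first derivatives of $f$. Higher derivatives, including those in $x$ and $\epsilon$, obey linear equations.

### 1. Energy and force

Let $E_{\rm k}=\frac12\int h_{ij}w^iw^jf$ and $E_{\rm p}=\frac12\int UD$. The work done by $U$ cancels in their sum, so

$$\frac d{dt}(E_{\rm k}+E_{\rm p})\le C(E_{\rm k}+|E_{\rm p}|).$$

Boundedness of $f$ gives $\|D\|_{5/3}\le CE_{\rm k}^{3/5}$. The Sobolev and Hölder inequalities then give $|E_{\rm p}|\le C\|D\|_{6/5}^2\le CE_{\rm k}^{1/2}$. Hence $E_{\rm k}$ and $\|D\|_{5/3}$ are bounded.

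The Green function of $\Delta$ gives

$$|\partial_yU(y)|\le C\int\frac{D(y')}{|y-y'|^2}\,d^3y',$$

with distances measured on the torus. If $0\le D'\le D$ and $D'\le CQ^3$, splitting the integral at radius $Q^{-5/3}$ gives

$$\int\frac{D'(y')}{|y-y'|^2}\,d^3y'\le CQ^{4/3}.\tag{C1}$$

### 2. Growth of the velocities

Let $P=P(t)$ be the larger of a big fixed constant and the greatest $|w|$ reached up to time $t$. Equation (C1) gives $|\dot w|\le CP^{4/3}$. Put $Q=P^{3/4}$, and take any interval $I\subset[0,t]$ of length at most $1/(10P)$. During $I$, every velocity changes by at most $CP^{1/3}\le Q/10$.

Fix a characteristic $(y_*,w_*)$ in the support. We bound

$$\int_Id\tau\int\frac{f\,d^3y\,d^3w}{|y-y_*|^2}$$

in three parts.

1. *Particles with $|w|\le Q$ or $|w-w_*|\le Q$ at the end of $I$.* Their density is at most $CQ^3$ throughout $I$. By Eq. (C1) they contribute at most $C|I|Q^{4/3}\le C$.

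2. *The region $|y-y_*|\le P^{-2}$.* Since $D\le CP^3$, it contributes at most $C|I|P^3P^{-2}\le C$.

3. *The remaining particles, outside that region.* The bound on $E_{\rm k}$ limits their mass to $C/Q^2$. Each moves relative to $y_*$ with speed at least $Q/2$ along a fixed direction. Its relative displacement is at most $1/5$, so it can approach only one periodic image of $y_*$. Its time integral is therefore at most $CP^2/Q$. These particles contribute at most $CP^2/Q^3\le C$.

The term $2Kw_*$ contributes at most $CP|I|\le C$. Thus every velocity changes by at most a constant during $I$. Covering an interval of length $\tau\le t$ by such intervals gives

$$P(t)\le P(t-\tau)+C\big(\tau P(t)+1\big).$$

For $\tau\le1/(2C)$ this yields $P(t)\le2P(t-\tau)+2C$. Finitely many steps bound $P$ on $[0,T]$, and the solution is smooth on the whole interval. ∎

## References

[1] S. R. Goldberg, T. Clifton and K. A. Malik, Phys. Rev. D **95**, 043503 (2017); S. R. Goldberg, C. S. Gallagher and T. Clifton, arXiv:1707.01042.

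[2] C. S. Gallagher and T. Clifton, arXiv:1807.01655.

[3] C. S. Gallagher, T. Clifton and C. Clarkson, arXiv:1910.04894; arXiv:2104.04260.

[4] S. R. Green and R. M. Wald, arXiv:1111.2997.

[5] A. D. Rendall, arXiv:gr-qc/9303027.

[6] T. A. Oliynyk, arXiv:0908.2836.

[7] T. A. Oliynyk, arXiv:1406.6104.

[8] C. Liu and T. A. Oliynyk, arXiv:1711.10896.

[9] H. Andréasson and G. Rein, *Oppenheimer–Snyder type collapse for a collisionless gas* (2025); see also work of Fehértói-Nagy announced in M. Smith, arXiv:2611.22970.

[10] Y. Choquet-Bruhat, Commun. Math. Phys. **12**, 16 (1969); for a review see C. Huneau and J. Luk, arXiv:2404.07659.

[11] O. Guès, Asymptotic Anal. **6**, 241 (1993).

[12] Y. Fourès-Bruhat, Bull. Soc. Math. France **86**, 155 (1958); M. Hadžić and J. Speck, J. Hyperbolic Differ. Equ. **12**, 87 (2015).

[13] G. Loeper, J. Math. Pures Appl. **86**, 68 (2006).

[14] F. Schmidt, E. Pajer and M. Zaldarriaga, arXiv:1312.5616; L. Dai, E. Pajer and F. Schmidt, arXiv:1504.00351; H. Y. Ip and F. Schmidt, arXiv:1610.01059.

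[15] L. Senatore and M. Zaldarriaga, JCAP **02** (2015) 013.

[16] K. Pfaffelmoser, J. Differ. Equ. **95**, 281 (1992); J. Schaeffer, Commun. Partial Differ. Equ. **16**, 1313 (1991); for the torus, J. Batt and G. Rein, C. R. Acad. Sci. Paris **313**, 411 (1991).

[17] G. Rein and A. D. Rendall, arXiv:gr-qc/9306021.

[18] G. Rein, in *Handbook of Differential Equations: Evolutionary Equations*, Vol. 3 (Elsevier, 2007).
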